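# A short proof of Taubes's theorem on anti-self-dual metrics from hyperbolic knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Taubes associated a 4-manifold $X_K$ to each hyperbolic knot $K$ and proved that $X_K\#n\overline{\mathbb{CP}}^2$ has anti-self-dual metrics for all $n\ge N$. The threshold $N$ is bounded in terms of the volume of the knot complement, and equals $4$ for two-bridge knots. His proof rests on a detailed asymptotic computation of an obstruction space. We give a proof that never computes this space.

## 1. Introduction

Let $K\subset S^3$ be a knot whose complement $Y$ has a complete hyperbolic metric $g_Y$ of finite volume. Taubes [T] defined $X_K$ by replacing a torus neighbourhood in the Kummer surface with the product of the knot exterior and a circle (see §2). He showed that $X_K$ is homeomorphic to $3\mathbb{CP}^2\#19\overline{\mathbb{CP}}^2$; we neither use nor reprove this. A metric is *anti-self-dual* (ASD) if $W^+=0$.

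Let $\operatorname{br}(K)$ be the bridge number of $K$, and $\operatorname{rk}(K)$ the least number of generators of $\pi_1Y$.

**Theorem.** *There is an integer $N\le\min\{6\operatorname{br}(K)-8,\ 12\operatorname{rk}(K)-8\}$ such that the following hold for every $n\ge N$.*

*(a) The manifold $X_K\#n\overline{\mathbb{CP}}^2$ has smooth ASD metrics.*

*(b) It has a sequence of such metrics, with fixed volume and bounded $\int|\mathrm{Rm}|^2$, that converges in the pointed Gromov–Hausdorff sense to $(Y\times S^1,\,g_Y+d\theta^2)$, where $S^1=\mathbb R/2\pi\mathbb Z$.*

*Moreover:*

*(c) $N\le C\operatorname{vol}(Y)$ for a universal constant $C$. For hyperbolic two-bridge knots $N=4$. These knots include an infinite family of bounded volume and a family of unbounded volume.*

### Previous work

Apart from the explicit form of the bounds, the theorem is due to Taubes. It comprises his Theorem 4.3, the three assertions about $N$ in his Proposition 4.2, and his Proposition 8.1. (He describes the limit with finitely many points removed; we use its completion.) I know of no other proof.

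Like Taubes, we start from his conformally flat orbifold and cancel the gluing obstruction with copies of $\overline{\mathbb{CP}}^2$. That idea is due to Donaldson and Friedman [DF]. The gluing method descends from Floer [F], LeBrun–Singer [LS] and Kovalev–Singer [KS].

### What is new

Taubes's four basic blow-ups detect the *values* of an obstruction at two places. To see that this suffices, he determines the obstruction space precisely, by constructing solutions on $Y\times S^1$ in every Fourier mode and matching them with Laurent series. This occupies his Section 5 and his five-part appendix.

We put the four blow-ups close together, orient them like the vertices of a tetrahedron, and let them move. They then detect an entire *1-jet*. A crude growth bound is now enough, and one compactness argument reduces the problem to three short vanishing statements. We construct no solutions on $Y\times S^1$, match no expansions, and use no rigidity theorem.

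This argument is in §§2–6. In §7 we also prove the gluing theorem that we need, whereas [T] adapts one from [KS]. No lemma of [T] is used.

### Standard facts used

Let $S$ be the bundle of trace-free symmetric endomorphisms of $\Lambda^+$. For an ASD metric $g$, let $L:\Gamma(\mathrm{Sym}^2T^*)\to\Gamma(S)$ be the linearisation of $W^+$. A *solution* will mean a section $\Phi$ of $S$ with $L^*\Phi=0$. On a compact orbifold $M$, the space of solutions is denoted by $\mathcal H(M)$.

**(F1)** *The deformation complex* [KK, AV]. The operator $L$ annihilates functional multiples and Lie derivatives of $g$. The operator $LL^*$ is elliptic, and $(L,\nabla\operatorname{div},\nabla^2\operatorname{tr})$ has injective symbol. Viewing $\Phi$ as a tensor of Weyl type, we have, up to a constant factor,
$$(L^*\Phi)_{il}=\big(\nabla^k\nabla^m+\tfrac12R^{km}\big)\Phi_{iklm}.$$
Also $L_{u^2g}(u^2h)=u^{-2}L_gh$. Hence $\Phi$ is a solution for $g$ exactly when $u^{-2}\Phi$ is one for $u^2g$.

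**(F2)** *The two models.* The Burns metric on the blow-up of $\mathbb C^2$ has Kähler potential $|x|^2+\log|x|^2$. The Eguchi–Hanson metric on $T^*S^2$ differs from the flat metric on $\mathbb R^4/\pm1$ by $O(|x|^{-4})$. Both are scalar-flat Kähler, hence ASD. Inversion gives each a smooth orbifold conformal compactification, and these have $\mathcal H=0$ [LM, Theorem 4.2].

**(F3)** *Regularity.* A $C^6$ ASD metric on a closed manifold is isometric to $u^2g'$, where $g'$ is smooth and $0<u\in W^{2,q}$ for some $q>2$. This is the usual regularity of Bach-flat metrics; see [LSa, §1], or [ACR, Theorem 1.1] for a stronger statement.

## 2. The orbifold and the reduction

On a cusp $\{s\ge0\}$ of $Y$ we have $g_Y=ds^2+e^{-2s}m$, where $m$ is a flat metric on a torus $T$. Let $\rho$ be a smooth positive function on $Y$ that equals $e^s$ on the cusp and is less than $1$ elsewhere. Put
$$Z=Y\times S^1,\qquad g_Z=\rho^2(g_Y+d\theta^2).$$
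This metric is conformally flat. With $w=e^{s+i\theta}$, its end is $T\times\{|w|\ge1\}$ with the flat metric $m+|dw|^2$.

Let $E=\mathbb C/2\pi(\mathbb Z+i\mathbb Z)$. Fix $z_0\in E$ with $2z_0\ne0$, and $\delta>0$ such that the closed $\delta$-discs about $\pm z_0$ are embedded and disjoint. For $\varepsilon<\delta$:

1. Give $T\times E$ the metric $\varepsilon^2m+|dz|^2$.
2. Remove the two sets $T\times\{|z\mp z_0|<\varepsilon\}$ and divide by $-1$.
3. Attach $(\{\rho\le1\},\varepsilon^2g_Z)$ by $z-z_0=\varepsilon w$.

The result is a compact oriented conformally flat orbifold $(M_\varepsilon,g_\varepsilon)$ with sixteen singular points modelled on $\mathbb R^4/\pm1$. By definition, $X_K$ is obtained by resolving each of them with $T^*S^2$. Its diffeomorphism type does not depend on $\varepsilon$.

The orbifold contains $(\{\rho\le\delta/\varepsilon\},\varepsilon^2g_Z)$. Define a function $\sigma$ on $M_\varepsilon$ by $\sigma=\varepsilon\rho$ there, and by $\sigma=\operatorname{dist}(z,\{\pm z_0\})$ on the part that comes from $T\times E$.

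Now let $(M,g)$ be any compact oriented conformally flat orbifold with singular points of this type, and let $\widehat M$ be its resolution. A *configuration* is a list $\lambda=(p_j,\omega_j)_{j=1}^n$, where the $p_j$ are smooth points, possibly repeated, and $0\ne\omega_j\in\Lambda^+_{p_j}$. Define $F(\lambda)\in\mathcal H(M)^*$ by
$$F(\lambda)(\Phi)=\sum_j\Phi_{p_j}(\omega_j,\omega_j).$$
Call $\lambda$ *balanced* if the $p_j$ are distinct, $F(\lambda)=0$, and $dF_\lambda$ is onto. A conformal change of $g$ is absorbed by rescaling the $\omega_j$. So the existence of a balanced configuration at given points is a conformal invariant.

**Proposition 1 (gluing).** *If $M$ has a balanced configuration of $n$ points, then $\widehat M\#n\overline{\mathbb{CP}}^2$ has smooth ASD metrics.*

*Suppose also that $g$ is flat near these points and near the singular points. Then a sequence of such metrics converges to $(M,g)$ in the Gromov–Hausdorff sense and in volume, with $\int|\mathrm{Rm}|^2\to\int_M|\mathrm{Rm}_g|^2+C_0$. Here $C_0$ depends only on $n$ and the number of singular points.*

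The proof is in §7. We first show how to find balanced configurations.

A *cluster* at a smooth point $p$ consists of a hyperplane $\Pi\subset T_pM$ and nonzero forms $\omega_1,\dots,\omega_k\in\Lambda^+_p$ such that $\sum\omega_j\otimes\omega_j$ is a positive multiple of the identity. Its *size* is $k$. A section $\Phi$ of $S$ is *invisible* to the cluster if
$$\Phi_p=0\quad\text{and}\quad(\nabla_v\Phi)(\omega_j,\omega_j)=0\ \text{ for all }v\in\Pi\text{ and all }j .$$
Since $\Phi_p=0$, this condition is conformally invariant. It also passes to $C^1$ limits.

**Lemma 2.** *Take clusters of total size $N$ at distinct points of $M$. Suppose that no nonzero element of $\mathcal H(M)$ is invisible to all of them. Then $M$ has a balanced configuration of $n$ points for every $n\ge N$.*

*Proof.* Replacing one $\omega_j$ by two copies of $\omega_j/\sqrt2$ raises the size by one, so we may assume $n=N$. The clusters define a configuration $\lambda_0$ with repeated points. We have $F(\lambda_0)=0$ because every $\Phi$ is trace-free.

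Near each cluster point choose a function $y$ whose differential at that point has kernel $\Pi$. Put $H(\lambda)=(y(p_j))_j\in\mathbb R^n$, so that $H$ is a submersion. Tangent vectors in $\ker dH$ vary each $\omega_j$ freely and move each $p_j$ independently along its hyperplane.

If $\Phi$ annihilates $dF(\ker dH)$, then $\Phi(\omega_j,\cdot)=0$ and $(\nabla_v\Phi)(\omega_j,\omega_j)=0$ for $v\in\Pi$. The forms of a cluster span $\Lambda^+$, so $\Phi$ is invisible to every cluster, and hence zero. Thus $(F,H)$ is a submersion at $\lambda_0$.

Arbitrarily near $\lambda_0$ there is therefore a configuration at which $F=0$ and the entries of $H$ are distinct. It is balanced. ∎

## 3. The equation on a product

Take the product of an oriented 3-manifold of constant curvature $\kappa$ with a line or circle with coordinate $\theta$. Identify the tangent bundle of the 3-manifold with $\Lambda^+$ by $e_a\mapsto(d\theta\wedge e^a+*e^a)/\sqrt2$. A section $\Phi$ of $S$ becomes a $\theta$-dependent trace-free symmetric tensor. Put
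$$J=\operatorname{div}\Phi,\qquad(\operatorname{curl}U)_{a\cdots}=\epsilon_{abc}\nabla_bU_{c\cdots},\qquad D=\operatorname{curl}-\partial_\theta .$$
Since $\epsilon_{cab}(\operatorname{curl}\Phi)_{ab}=J_c$, the tensor $D\Phi$ is symmetric when $J=0$.

Every solution satisfies
$$\operatorname{div}J=0,\qquad DJ=0,\qquad D\big((D\Phi)^{\mathsf T}\big)=\kappa\Phi. \tag{1}$$
Equivalent equations appear in [AV] and [T]. To derive (1), let the index $0$ denote $\theta$. The tensor of Weyl type has $\Phi_{0a0b}=\Phi_{ab}$ and is self-dual in each pair of indices. Hence $C_{ikl}=\nabla^m\Phi_{iklm}$ has components
$$C_{0a0}=J_a,\qquad C_{0ab}=(D\Phi)_{ba},\qquad C_{abl}=\epsilon_{abc}C_{0cl}.$$
Also $\frac12R^{km}\Phi_{iklm}=-\kappa\Phi_{i0l0}$. The components $(0,0)$, $(a,0)$ and $(a,b)$ of the formula in (F1) now give (1).

By interior elliptic estimates, a bound for a solution on a ball bounds all its derivatives on a smaller ball. We apply this on universal covers, so short loops in $T$ play no role.

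## 4. The flat pieces

Use Euclidean coordinates $x_1,x_2$ on the universal cover of $T$, and write $z=x_3+ix_0$. We apply (1) with $\kappa=0$ and with $x_0$ in the role of $\theta$.

Fix $q\in E$ with $2q\ne0$ and $q\ne\pm z_0$. The *tetrahedral cluster* at the point $(0,0,q)$ consists of $\Pi=\{dx_1=0\}$ and the four vectors
$$e_1\pm\sqrt2\,e_2,\qquad e_1\pm\sqrt2\,e_3 .$$
They satisfy $\sum\omega_j\otimes\omega_j=4\,\mathrm{Id}$.

**Lemma 3.** *Let $\Phi$ be a solution that depends only on $z$. Then $\Phi=0$ in each of the following cases.*

*(i) It is defined for $z\in\mathbb C\setminus\{0\}$, and $|\Phi|\le C|z|^{-3/2}$.*

*(ii) It is defined for $z\in E\setminus\{\pm z_0\}$, is even, satisfies $|\Phi|\le C\operatorname{dist}(z,\{\pm z_0\})^{-3/2}$, and is invisible to the tetrahedral cluster.*

*Proof.* Put $e=e_1+ie_2$. The tensor $\Phi$ is determined by the functions
$$a=\Phi(e_3,e_3),\qquad f=\Phi(e,e_3),\qquad u=\Phi(e,e).$$
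For a vector field $v$ depending only on $z$,
$$(Dv)\cdot e=2i\,\bar\partial(v\cdot e),\qquad(Dv)\cdot e_3=-\partial_0v_3 .$$
Also $J=\partial_3\Phi(\cdot,e_3)$. So (1) gives
$$\partial_3^2a=\partial_0\partial_3a=\partial_0^2a=0,\qquad\partial_3\bar\partial f=\partial_0\bar\partial f=0,\qquad\bar\partial^2u=0 .$$
Thus $da$ and $\bar\partial f$ are constant, and $\bar\partial u$ is holomorphic.

Interior estimates give $|\nabla\Phi|\le C\operatorname{dist}^{-5/2}$, where the distance is to the punctures. The constants $da$ and $\bar\partial f$ vanish, by decay in case (i) and because they are odd in case (ii). So $a$ is constant and $f$ is holomorphic.

(i) Decay gives $a=0$. By Cauchy's estimates for Laurent coefficients, a holomorphic function on $\mathbb C\setminus\{0\}$ that is bounded by a multiple of a non-integer power of $|z|$ vanishes. Apply this to $f$, then to $\bar\partial u$, and then to $u$.

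(ii) At $q$ we have $\Phi=0$, so $a\equiv0$. The four functions
$$\Phi_{11}+2\Phi_{22}\pm2\sqrt2\,\Phi_{12},\qquad\Phi_{11}\pm2\sqrt2\,\Phi_{13}$$
have zero differential at $q$. Hence so do $\Phi_{11},\Phi_{22},\Phi_{12}$ and $\Phi_{13}$. So does $\Phi_{23}$, because $f=\Phi_{13}+i\Phi_{23}$ is holomorphic. The whole 1-jet of $\Phi$ therefore vanishes at $q$, and by evenness at $-q$.

A nonzero elliptic function has as many zeros as poles. The function $f$ has at most two simple poles and has double zeros at $\pm q$, so $f=0$. The function $\bar\partial u$ has at most two double poles. It vanishes at $\pm q$ and, being odd, at the four points with $2z=0$. So $\bar\partial u=0$. Now $u$ is holomorphic, and it vanishes for the same reason as $f$. ∎

## 5. The hyperbolic piece

Call a tensor on $Y$ *moderate* if it and all its covariant derivatives are $O(e^{s/2})$. The torus at height $s$ has area $O(e^{-2s})$. So moderate tensors are square-integrable, and integration by parts between two of them has no boundary term. Since curl is formally self-adjoint, a complex moderate 1-form or 2-tensor $U$ satisfies
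$$\operatorname{curl}U=i\mu U,\quad\mu\in\mathbb R\setminus\{0\}\quad\Longrightarrow\quad U=0. \tag{2}$$

Let $\mathcal C$ be the space of real moderate trace-free symmetric tensors $B$ with $\operatorname{curl}B=0$. These are Codazzi tensors, and they are divergence-free. Put $d=\dim\mathcal C$.

The proof of the next lemma uses Lafontaine's correspondence between Codazzi tensors and cohomology [Laf]. The count for parabolic generators follows Kapovich [K] and Scannell [S].

**Lemma 4.** $d\le\min\{2\operatorname{br}(K)-4,\ 4\operatorname{rk}(K)-4\}$.

*Proof.* Write $Y=\mathbb H^3/\Gamma$, with $\mathbb H^3$ the hyperboloid in $\mathbb R^{3,1}$. An element $B\in\mathcal C$ lifts to an equivariant $\mathbb R^{3,1}$-valued 1-form on $\mathbb H^3$. This form is closed: the tangential part of its differential vanishes because $\operatorname{curl}B=0$, and the normal part because $B$ is symmetric. Write $B=d\tau$. Then
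$$\tau(\gamma x)=\gamma\tau(x)+c(\gamma)$$
for a cocycle $c$. This defines a linear map $\mathcal C\to H^1(\Gamma;\mathbb R^{3,1})$.

*The map is injective.* If $[c]=0$, choose $\tau$ equivariant. Write $\tau(x)=v+\varphi x$, with $v$ a vector field and $\varphi$ a function on $Y$. Then
$$\nabla v+\varphi\,\mathrm{Id}=B,\qquad\nabla\varphi+v=0 .$$
Gronwall's inequality along the geodesics going up the cusp gives $|v|+|\varphi|=O(e^s)$. As $B$ is trace-free and divergence-free, $\int|B|^2=\int\langle B,\nabla v\rangle$ is a limit of boundary terms of size $O(e^{s/2}e^se^{-2s})$. Hence $B=0$.

The coboundaries form a 4-dimensional space, since $\Gamma$ fixes no nonzero vector. A cocycle is determined by its values on generators. So $d\le4\operatorname{rk}(K)-4$.

*Parabolic elements.* Let $\gamma\in\Gamma$ be parabolic, viewed as a horizontal translation of the upper half-space. Let $P$ be a $\gamma$-invariant vertical plane. The space $\ker(\gamma-1)$ is spanned by the unit normal to $P$ and the null vector $\xi$ representing the fixed point. At a point of $P$ of height $s$, their tangential components have lengths $1$ and $O(e^{-s})$.

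For $\eta\in\ker(\gamma-1)$, integrate along the horizontal segment in $P$ at height $s$. It has length $O(e^{-s})$, so
$$\langle c(\gamma),\eta\rangle=\int_x^{\gamma x}\langle B,\eta\rangle=O(e^{-s/2})\longrightarrow0 .$$
Thus $c(\gamma)$ lies in the 2-dimensional space $\ker(\gamma-1)^\perp=\operatorname{im}(\gamma-1)$.

The group $\Gamma$ is generated by $\operatorname{br}(K)$ meridians, which are parabolic. The cocycles with $c(\gamma)\in\operatorname{im}(\gamma-1)$ on these generators form a space of dimension at most $2\operatorname{br}(K)$ that contains the coboundaries. So $d\le2\operatorname{br}(K)-4$. ∎

The functionals $B\mapsto B_y(v,v)$, for unit vectors $v\in T_yY$, span $\mathcal C^*$. Choose pairs $(y_1,v_1),\dots,(y_d,v_d)$ that give a basis. After a small perturbation the $y_i$ are distinct.

At each point $(y_i,0)\in Z$ take a cluster of size three, consisting of an orthonormal basis that contains $v_i$ and a hyperplane that contains $\partial_\theta$. Call these the *triples*.

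**Lemma 5.** *A solution on $(Z,g_Z)$ that is $O(\rho^{-3/2})$ and invisible to all the triples is zero.*

*Proof.* Multiplying by $\rho^2$ gives a solution $\Phi=O(e^{s/2})$ for the product metric. Its derivatives obey the same bound. So the coefficients $\Phi_\ell$ and $J_\ell$ of $e^{i\ell\theta}$ in $\Phi$ and $J$ are moderate.

By (1), $\operatorname{curl}J_\ell=i\ell J_\ell$. Hence $J_\ell=0$ for $\ell\ne0$, by (2). The 1-form $J_0$ is closed and coclosed. Its period on a meridian at height $s$ is $O(e^{-s/2})$, and so is zero. The meridian generates $H_1(Y)$, so $J_0$ is the differential of a moderate harmonic function. Integration by parts gives $J_0=0$.

Thus $J=0$, and (1) becomes $D^2\Phi=-\Phi$. In Fourier modes,
$$\big(\operatorname{curl}-i(\ell+1)\big)\big(\operatorname{curl}-i(\ell-1)\big)\Phi_\ell=0 .$$
By (2), $\Phi_\ell=0$ unless $\ell=\pm1$, and $\operatorname{curl}\Phi_{\pm1}=0$. Therefore
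$$\Phi=B\cos\theta+B'\sin\theta\qquad\text{with }B,B'\in\mathcal C .$$
Invisibility gives $B(v_i,v_i)=B'(v_i,v_i)=0$ for every $i$. So $B=B'=0$. ∎

## 6. Proof of the theorem

For small $\varepsilon$, the tetrahedral cluster and the $d$ triples lie at distinct smooth points of $M_\varepsilon$.

**Proposition 6.** *For all sufficiently small $\varepsilon$, no nonzero element of $\mathcal H(M_\varepsilon)$ is invisible to all these clusters.*

*Proof.* We use the weighted blow-up argument familiar from gluing problems. Suppose that $\varepsilon_i\to0$ and that $\Phi_i\in\mathcal H(M_{\varepsilon_i})$ is nonzero and invisible to all the clusters. Let $\sigma^{3/2}|\Phi_i|$ attain its maximum at $x_i$, and put $\sigma_i=\sigma(x_i)$. Normalise so that
$$|\Phi_i(x_i)|=1,\qquad|\Phi_i|\le(\sigma/\sigma_i)^{-3/2}.$$
After passing to a subsequence, one of the following three cases holds. In each, interior estimates give a further subsequence that converges smoothly on compact sets to a *nonzero* solution.

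*Case 1: $\sigma_i/\varepsilon_i$ is bounded.* Rescale the metric by $\varepsilon_i^{-2}$. The points $x_i$ stay in a compact subset of $Z$. The limit is a solution on $(Z,g_Z)$ that is $O(\rho^{-3/2})$ and invisible to the triples. This contradicts Lemma 5.

*Case 2: $\sigma_i/\varepsilon_i\to\infty$ and $\sigma_i\to0$.* Rescale the metric on $T\times\{\varepsilon_i<|z-z_0|<\delta\}$ by $\sigma_i^{-2}$, and pass to the universal cover of $T$. The limit is defined on $\mathbb R^2\times(\mathbb C\setminus\{0\})$ and is bounded by $|z|^{-3/2}$. It depends only on $z$, because the period lattices have mesh $O(\varepsilon_i/\sigma_i)\to0$. This contradicts Lemma 3(i).

*Case 3: $\sigma_i$ is bounded away from zero.* Lift from the quotient by $-1$, and pass to the universal cover of $T$. The limit is defined on $\mathbb R^2\times(E\setminus\{\pm z_0\})$, and again depends only on $z$. It is even, because $-1$ acts trivially on constant 2-forms. It inherits the growth bound and is invisible to the tetrahedral cluster. This contradicts Lemma 3(ii). ∎

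Put $N=4+3d$. Lemma 4 gives the bound on $N$ stated in the theorem.

**Proof of (a).** By Proposition 6 and Lemma 2, for every small $\varepsilon$ and every $n\ge N$, the orbifold $M_\varepsilon$ has a balanced configuration of $n$ points. Apply Proposition 1.

**Proof of (b).** Fix a smooth positive even function $\psi$ on $E\setminus\{\pm z_0\}$ that equals $|z\mp z_0|$ on the two $\delta$-discs. Extend it to $M_\varepsilon$ by $\varepsilon\rho$, and consider the metric $\psi^{-2}g_\varepsilon$.

On $\{\rho\le\delta/\varepsilon\}$ this metric equals $g_Y+d\theta^2$. The rest has volume $O(\varepsilon^2)$ and curvature bounded independently of $\varepsilon$. As $\varepsilon\to0$, these orbifolds therefore converge to $Y\times S^1$ in the pointed sense and in volume, with $\int|\mathrm{Rm}|^2$ bounded.

Next we flatten the metric near each singular point and each point of the balanced configuration. Write it there as $e^{2u}|dx|^2$ with $u(0)=0$, and cut $u$ off radially to zero on a ball of radius $\eta$. This changes the metric by $O(\eta)$ and produces curvature $O(\eta^{-1})$ on a set of volume $O(\eta^4)$. For fixed $\varepsilon$, the effect on distances, volume and $\int|\mathrm{Rm}|^2$ tends to zero with $\eta$.

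Apply the second part of Proposition 1 and take a diagonal sequence. Rescaling by constants that tend to $1$ makes every volume equal to $2\pi\operatorname{vol}(Y)$.

**Proof of (c).** Gelander's theorem [G, Theorem 1.1] gives $\operatorname{rk}(K)\le C\operatorname{vol}(Y)$. For two-bridge knots $d=0$, so $N=4$.

Two-bridge knots other than torus knots are hyperbolic [M]. The volume of a hyperbolic knot with a prime alternating diagram lies between two increasing linear functions of the twist number of that diagram [Lac, Theorem 1]. Hence the twist knots with Conway notation $C(2,2k)$ have bounded volume. The knots $C(2,2,\dots,2)$ with $2k$ entries have unbounded volume. ∎

*Remark.* Taubes's proof gives $N=4+3N_1$, with $N_1$ the dimension of the kernel of restriction from $H^1(\Gamma;\mathbb R^{3,1})$ to the cusp group. Our $N$ is no larger. Indeed, take generators $\gamma_1,\gamma_2$ of the cusp group with non-orthogonal translation vectors. A cocycle from Lemma 4 can be normalised so that $c(\gamma_1)=0$. Then $c(\gamma_2)$ lies in
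$$\ker(\gamma_1-1)\cap\operatorname{im}(\gamma_2-1)=\mathbb R\xi=(\gamma_2-1)\ker(\gamma_1-1),$$
so $c$ restricts to a coboundary.

## 7. Proof of the gluing theorem

We now prove Proposition 1. Nothing in this section concerns knots.

Let $\lambda_0$ be balanced, and write $\mathcal H=\mathcal H(M)$. Call the points of $\lambda_0$ and the singular points *marked*. After a conformal change, $g$ is flat near the marked points.

Multiplying $\mathcal H$ by a cut-off function that equals $1$ outside a small enough neighbourhood of the marked points gives a space $V\subset\Gamma(S)$ with two properties. Its elements vanish near the marked points, and its $L^2$ pairing with $\mathcal H$ is perfect.

After a constant rescaling, the marked points are the centres of disjoint flat balls $\{|x|<2\}$ on which $V$ vanishes. At a singular point the ball is taken modulo $\pm1$.

We identify the bundles $S$ of two nearby metrics by the positive symmetric isometry between the metrics. Below, $t>0$ is small and $\lambda$ is near $\lambda_0$. Constants are independent of both.

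### Step 1. Approximate metrics

A nonzero form $\omega\in\Lambda^+$ determines a complex structure on $\mathbb R^4$ that is compatible with the orientation. On the blow-up at $p_j$ for the complex structure of $\omega_j$, take the Burns metric with potential
$$|x-p_j|^2+t^2|\omega_j|^2\log|x-p_j|^2 .$$
It equals $g+t^2k_j$, where $k_j$ is homogeneous of degree $-2$ about $p_j$. At a singular point take the Eguchi–Hanson metric of scale $t$, which is $g+O(t^4|x|^{-4})$.

Fix a radial cut-off $\chi$ that equals $1$ on $|x|\le1$ and is supported in $|x|<2$. On each ball replace $g$ by $g+\chi\,(g_{\rm model}-g)$. This defines a metric $g_{t,\lambda}$ on $\widehat M\#n\overline{\mathbb{CP}}^2$. Its $W^+$ is supported in the annuli $1\le|x|\le2$, where it equals $t^2\sum_jL(\chi k_j)+O(t^4)$.

A Kähler metric with scalar curvature $R$ and unit-length Kähler form $\hat\omega$ has $W^+=\frac R4(\hat\omega\otimes\hat\omega)_0$, where the subscript denotes the trace-free part. Perturbing the flat Kähler potential by $u$ changes $R$, to first order, by a nonzero multiple of $\Delta^2u$. So $L$ sends the corresponding change of metric to a nonzero multiple of $(\Delta^2u)(\hat\omega\otimes\hat\omega)_0$.

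This constant-coefficient identity also holds for distributions, and $\Delta^2\log|x|=-8\pi^2\delta_0$ on $\mathbb R^4$. Hence
$$Lk_j=c\,(\omega_j\otimes\omega_j)_0\,\delta_{p_j}$$
for a universal constant $c\ne0$. The distribution $L(\chi k_j)$ annihilates $\mathcal H$, so its part on the annulus cancels its part at $p_j$. Thus, for $\Phi\in\mathcal H$,
$$\langle W^+(g_{t,\lambda}),\Phi\rangle=-c\,t^2F(\lambda)(\Phi)+O(t^4). \tag{3}$$

### Step 2. Right inverses on the pieces

Given a weight function $r$, let $\|\cdot\|_\beta$ be the usual weighted Hölder norm. It controls $r^{k-\beta}|\nabla^k\cdot|$ and the corresponding Hölder quotients on balls of radius comparable to $r$. We use $C^{6,1/2}$ for symmetric tensors $h$, and $C^{4,1/2}$ for sections $f$ of $S$.

**Claim.** *On a compact ASD orbifold, let $r$ be the distance to a finite set that contains the singular points, and let $\beta=\pm\frac12$. If $\|f\|_{\beta-2}<\infty$ and $f$ is orthogonal to $\ker L^*$, then $Lh=f$ for some $h$, linear in $f$, with $\|h\|_\beta\le C\|f\|_{\beta-2}$.*

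To prove this, normalise $\|f\|_{\beta-2}=1$, and note that $f$ is integrable. Let $G$ be the Green operator of $LL^*$ and put $h=L^*Gf$. Then $Lh=f$, $\operatorname{tr}h=0$ and $\operatorname{div}h=0$.

The operator $L^*G$ is pseudodifferential of order $-2$. So its kernel is $O(\operatorname{dist}^{-2})$, with first derivatives $O(\operatorname{dist}^{-3})$. For $\beta=-\frac12$, integration gives $|h|\le Cr^{-1/2}$. For $\beta=\frac12$, in a chart centred at a point of the finite set,
$$|h(x)-h(0)|\le C\!\!\int_{|y|<2|x|}\!\!\big(|x-y|^{-2}+|y|^{-2}\big)|y|^{-3/2}dy+C|x|\!\!\int_{|y|>2|x|}\!\!|y|^{-9/2}dy\le C|x|^{1/2}.$$
In this case we subtract from $h$ the Lie derivative of the metric along a cut-off linear vector field, chosen so that $h(0)$ becomes zero. This does not change $Lh$.

In both cases $|h|\le Cr^\beta$. Rescaled Schauder estimates for the system $(L,\nabla\operatorname{div},\nabla^2\operatorname{tr})$ now prove the Claim.

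On $M$, take $\beta=-\frac12$. The Claim shows that $(h,v)\mapsto Lh-v$, with $v\in V$, has a right inverse bounded from $\|\cdot\|_{-5/2}$ to $\|h\|_{-1/2}+|v|$.

On each model space, take $r$ comparable to $1+|x|$. Inversion turns the weights $(-\frac12,-\frac52)$ for $(h,f)$ into $(\frac12,-\frac32)$ on the compactification. So (F2) and the Claim give a right inverse of $L$ bounded from $\|\cdot\|_{-5/2}$ to $\|\cdot\|_{-1/2}$. Its norm is unchanged when the model and $r$ are rescaled together.

### Step 3. A uniform right inverse

Let $L_{t,\lambda}$ be the linearisation of $W^+$ at $g_{t,\lambda}$. First take $\lambda=\lambda_0$. On the glued manifold put $r=\max(|x|,2t)$ in the balls and $r=2$ elsewhere.

Given $f$, use cut-offs at $r\sim t^{1/2}$ to write $f=f_M+\sum f_i$. Here $f_M$ is supported in $r\ge t^{1/2}$, and $f_i$ in the part $r\le2t^{1/2}$ of the $i$-th model. By Step 2, solve $Lh_M-v=f_M$ on $M$ and $Lh_i=f_i$ on the models.

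Choose logarithmic cut-offs $\eta_M,\eta_i$, equal to $1$ on the supports of $f_M,f_i$ and supported in $r\ge t^{3/4}$ and $r\le t^{1/4}$ respectively. They can be taken to satisfy $r^k|\nabla^k\eta|=O(1/|\log t|)$ for $k\ge1$, with $\eta_M=1$ on all of $r\ge t^{1/2}$. Put $h=\eta_Mh_M+\sum\eta_ih_i$.

On the support of $\eta_i$ the metric is exactly the model. On the support of $\eta_M$ it differs from $g$ by $O(t^2r^{-2})=O(t^{1/2})$, with corresponding bounds on derivatives. Hence
$$\|L_{t,\lambda_0}h-v-f\|_{-5/2}\le C\big(|\log t|^{-1}+t^{1/2}\big)\|f\|_{-5/2}.$$
A Neumann series gives a right inverse of $(h,v)\mapsto L_{t,\lambda_0}h-v$ that is bounded uniformly in $t$.

Now let $\lambda$ vary. Choose diffeomorphisms $\phi_\lambda$ of $M$, smooth in $\lambda$ and supported in the balls $|x|<1$, with $\phi_{\lambda_0}=\mathrm{id}$. Near the $j$-th point, let $\phi_\lambda$ be a similarity that carries the centre, complex structure and scale $|\omega_j|$ of $\lambda_0$ to those of $\lambda$.

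These maps lift to the blow-ups. The metrics $\phi_\lambda^*g_{t,\lambda}$ live on one manifold, depend smoothly on $\lambda$, and satisfy
$$\|\phi_\lambda^*g_{t,\lambda}-g_{t,\lambda_0}\|_0\le C|\lambda-\lambda_0| .$$
A second Neumann series gives uniformly bounded right inverses $P_{t,\lambda}$ for $\lambda$ in a fixed neighbourhood of $\lambda_0$. Under these identifications they depend continuously on $\lambda$.

### Step 4. Solving modulo $V$

Write $W^+(g_{t,\lambda}+h)=W^+(g_{t,\lambda})+L_{t,\lambda}h+Q(h)$. Balls of radius a small multiple of $r$ have uniformly bounded geometry after rescaling, and $r\ge t$. Therefore
$$\|Q(h)-Q(h')\|_{-5/2}\le Ct^{-1/2}\big(\|h\|_{-1/2}+\|h'\|_{-1/2}\big)\|h-h'\|_{-1/2}$$
whenever the norms of $h$ and $h'$ are small compared with $t^{1/2}$. Also $\|W^+(g_{t,\lambda})\|_{-5/2}=O(t^2)$.

So $(h,v)\mapsto-P_{t,\lambda}\big(W^+(g_{t,\lambda})+Q(h)\big)$ is a contraction of a ball of radius $O(t^2)$. Its fixed point is continuous in $\lambda$ and satisfies
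$$W^+(g_{t,\lambda}+h)=v\in V,\qquad\|h\|_{-1/2}\le Ct^2. \tag{4}$$

### Step 5. Making $v$ vanish

Let $\eta$ be a standard cut-off that vanishes within distance $t^{1/2}$ of the points of $\lambda$ and the singular points, and equals $1$ beyond distance $2t^{1/2}$. For $\Phi\in\mathcal H$, pair (4) with $\eta\Phi$ using the metric $g$:
$$\langle v,\Phi\rangle=\langle W^+(g_{t,\lambda}),\Phi\rangle+\langle h,L^*(\eta\Phi)\rangle+\langle(L_{t,\lambda}-L)h+Q(h),\eta\Phi\rangle .$$
The section $L^*(\eta\Phi)$ is $O(t^{-1})$. It is supported on a set of volume $O(t^2)$, where $|h|=O(t^{7/4})$. So the second term is $O(t^{11/4})$. The integrand of the third term is $O(t^3r^{-5/2})$, so that term is $O(t^3)$. With (3), this gives
$$-c^{-1}t^{-2}\langle v,\cdot\rangle=F(\lambda)+O(t^{3/4})\quad\text{in }\mathcal H^*,$$
uniformly in $\lambda$.

Since $\lambda_0$ is balanced, $F$ maps some small closed disc through $\lambda_0$ diffeomorphically onto a closed ball about $0\in\mathcal H^*$. By Brouwer's theorem, for each small $t$ the left side vanishes somewhere on this disc. There $v=0$, so $g_{t,\lambda}+h$ is ASD.

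### Step 6. Geometry and smoothness

The regions $r\le t^{1/2}$ have diameter $O(t^{1/2})$ and volume $O(t^2)$, and outside them $g_{t,\lambda}=g+O(t)$. So $g_{t,\lambda}$ converges to $g$ in the Gromov–Hausdorff sense and in volume. Its integral $\int|\mathrm{Rm}|^2$ tends to $\int_M|\mathrm{Rm}_g|^2+C_0$, where $C_0$ is the sum of the finite, scale-invariant curvature integrals of the models.

By (4), $|h|=O(t^{3/2})$. Also $h$ changes the curvature by $O(t^2r^{-5/2})$, whose square has integral $O(t^3)$. So $g_{t,\lambda}+h$ has the same limits.

Finally, by (F3) this metric is isometric to $u^2g'$ with $g'$ smooth and ASD. Approximating $u$ in $W^{2,q}$ by smooth functions gives smooth ASD metrics, and changes distances, volume and $\int|\mathrm{Rm}|^2$ as little as we wish. This proves Proposition 1, and with it the theorem. ∎
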